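\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\mult}{\operatorname{mult}}

\begin{document}

\title[Counting unitary equivariant tensor valuations]{A short proof of the
dimension formula for unitary equivariant tensor valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"or\"oczky, Domokos and Solanes found the dimension of the space of
continuous, translation invariant, $\U(m)$-equivariant valuations on $\C^m$
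with values in the symmetric tensors of a given rank. We give a short proof of
their theorem, in which branching to $\U(m)$ is replaced by a count of
spherical representations of $\SO(2m)$. All ranks are obtained from one
generating function.
\end{abstract}

\maketitle

\section{Introduction}

A map $Z$ from the compact convex subsets of $\R^n$ to a vector space is a
\emph{valuation} if
\[
Z(K)+Z(L)=Z(K\cup L)+Z(K\cap L)
\]
whenever $K\cup L$ is convex. By Hadwiger's theorem \cite{Had}, the intrinsic
volumes span the real valuations that are invariant under rigid motions and
continuous in the Hausdorff metric. One may ask for analogous results with a
smaller group, or with values in a space of tensors. For the unitary group,
the scalar case was settled by Alesker \cite{Ale01,Ale03}, and the dimension
in the vector valued case was found by Wannerer \cite{Wan}. B\"or\"oczky,
Domokos and Solanes \cite{BDS} then treated symmetric tensors of every rank.
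The purpose of this note is to give a simpler proof of their main theorem.

Let $\Val_k$ be the space of continuous, translation invariant, real
valuations on $\C^m=\R^{2m}$ that are homogeneous of degree $k$. A rotation
$\varphi$ acts on it by $(\varphi Z)(K)=Z(\varphi^{-1}K)$. If
$\Sb^d(\R^{2m})$ denotes the space of real symmetric tensors of rank $d$, then
the $\U(m)$-equivariant valuations of this kind with values in
$\Sb^d(\R^{2m})$ form a space of dimension
\[
N_{k,d}:=\dim_\R\bigl(\Val_k\otimes_\R\Sb^d(\R^{2m})\bigr)^{\U(m)}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{BDS}}]\label{thm:main}
Let $m\ge2$, $0\le k\le 2m$ and $d\ge0$, and put $\ell=\min\{k,2m-k\}$. Then
$N_{k,0}=1+\lfloor \ell/2\rfloor$. If $\ell=0$, then $N_{k,d}$ is $1$ for even
$d$ and $0$ for odd $d$. If $\ell\ge1$ and $d\ge 1$, then
\begin{equation}\label{eq:main}
N_{k,d}=(3\ell-2-\delta_{\ell,m})\left\lfloor\frac{d^2}4\right\rfloor
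+2\left\lfloor\frac{\ell}2\right\rfloor+d+(-1)^d,
\end{equation}
where $\delta$ is the Kronecker symbol.
\end{theorem}

Separating even and odd $d$ in \eqref{eq:main} gives the four expressions
listed in \cite{BDS}:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{cc||c}
 & & N_{k,d}\\ \hline\hline
d=2f>0, & 1\le\ell<m & 3\ell f^2+2\lfloor\frac\ell2\rfloor-2f^2+2f+1\\
d=2f>0, & \ell=m & 3mf^2+2\lfloor\frac m2\rfloor-3f^2+2f+1\\
d=2f+1, & 1\le\ell<m & 3\ell f^2+3\ell f+2\lfloor\frac\ell2\rfloor-2f^2\\
d=2f+1, & \ell=m & 3mf^2+3mf+2\lfloor\frac m2\rfloor-3f^2-f
\end{array}
\]

The proof in \cite{BDS}, which is the only one we know of for general $d$,
starts from the decomposition of $\Val_k$ under $\SO(2m)$ due to Alesker,
Bernig and Schuster \cite{ABS}. It restricts both $\Val_k$ and
$\Sb^d(\R^{2m})$ to $\U(m)$ by King's branching rule, tabulates the resulting
sums of Littlewood--Richardson coefficients, and corrects the table in the
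middle degree by King's modification rule.

We start from the same decomposition, but we decompose the tensor product under
$\SO(2m)$ and only then ask which summands have a $\U(m)$-fixed vector. This is
the order followed for $d=1$ in \cite{Wan}; see also
\cite[Theorem 6.14]{Sch}. Our point is that it works for all $d$ at once,
because the count collapses to a single sum over interlacing sequences
(Proposition~\ref{prop:key}). Besides \cite{ABS}, the proof quotes only Weyl's
character formula and the Cartan--Helgason theorem. It does not involve any
nontrivial irreducible $\U(m)$-module. For that reason it does not give the
individual $\U(m)$-multiplicities computed along the way in \cite{BDS}. The
basis constructed there for $d=1$ is a separate result, which we do not
discuss.

\section{Tensor product rules}\label{sec:rules}

From now on $m\ge2$, and modules, tensor products and dimensions are over $\C$.
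We write $S^d$ for the complexification of $\Sb^d(\R^{2m})$. The matrices
$\operatorname{diag}(x_1,\dots,x_m)\in\U(m)$ form a maximal torus of
$\SO(2m)$, so the character $\ch M$ of a finite dimensional $\SO(2m)$-module
$M$ is a Laurent polynomial in the $x_i$. The irreducible modules $\Gamma_\mu$
are labelled by their highest weights, the vectors $\mu\in\Z^m$ with
$\mu_1\ge\dots\ge\mu_{m-1}\ge|\mu_m|$. Those with $\mu_m\ge0$ are the
partitions with at most $m$ parts; they form a set $\Pi_m$, and for them we put
$|\mu|=\sum_i\mu_i$. For $\lambda\in\Pi_m$ define
\[
\begin{array}{lll}
[\lambda]=\Gamma_\lambda, & \kappa_\lambda=\frac12 & \text{if }\lambda_m=0,\\[3pt]
[\lambda]=\Gamma_\lambda\oplus\Gamma_{(\lambda_1,\dots,\lambda_{m-1},-\lambda_m)},
 & \kappa_\lambda=1 & \text{if }\lambda_m>0.
\end{array}
\]

Let $\rho=(m-1,\dots,1,0)$, and let
$D=\frac12\det(x_i^{\rho_j}+x_i^{-\rho_j})$ be the Weyl denominator. We use
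Weyl's character formula \cite[\S24.2]{FH} in two standard forms. First,
\begin{equation}\label{eq:weyl}
D\cdot\ch[\lambda]=\kappa_\lambda
\det\bigl(x_i^{b_j}+x_i^{-b_j}\bigr)_{i,j=1}^m,\qquad b=\lambda+\rho .
\end{equation}
Second, the multiplicity $\mult(\Gamma_\mu,M)$ of $\Gamma_\mu$ in $M$ is the
coefficient of $x^{\mu+\rho}$ in $D\cdot\ch M$.

Call $\mu\in\Pi_m$ \emph{spherical} if $\mu_i=\mu_{i+1}$ for every odd
$i\le m$, where $\mu_{m+1}=0$. For the symmetric pair $(\SO(2m),\U(m))$, the
Cartan--Helgason theorem reads as follows.

\begin{theorem}[{\cite[Ch.~V, Theorem 4.1]{Hel}, \cite[\S12.3]{GW}}]
\label{thm:CH}
The space $\Gamma_\mu^{\U(m)}$ has dimension $1$ if $\mu$ is a spherical
partition, and it is zero for every other highest weight $\mu$.
\end{theorem}

Since the complexification of $\Val_k$ is a sum of modules $[\lambda]$, our
task is to compute
\[
P_\lambda(t):=(1-t^2)\sum_{d\ge0}\dim\bigl([\lambda]\otimes S^d\bigr)^{\U(m)}\,t^d .
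\]
We first find the multiplicity of $\Gamma_\mu$ in $[\lambda]\otimes S^d$, and
then sum it over the spherical $\mu$. For $\nu\in\Z^{m-1}$ and
$\lambda\in\Pi_m$, write $\nu\prec\lambda$ if
\[
\lambda_1\ge\nu_1\ge\lambda_2\ge\nu_2\ge\dots\ge\nu_{m-1}\ge\lambda_m .
\]

The next lemma is a form of the known Pieri rule for orthogonal groups; compare
Defosseux \cite{Def} and Okada \cite[\S3]{Oka}. We prove it directly. The
determinant that appears is a minor of a single-pair matrix in the sense of
Gantmacher and Krein \cite[Ch.~II]{GK}, and its factorization is classical.

\begin{lemma}\label{lem:pieri}
For $\lambda,\mu\in\Pi_m$,
\[
\sum_{d\ge0}\mult\bigl(\Gamma_\mu,[\lambda]\otimes S^d\bigr)\,t^d
=\kappa_\lambda\,\frac{1+t^{-2\min(\lambda_m,\mu_m)}}{1-t^2}
\sum_{\nu\prec\lambda,\ \nu\prec\mu}t^{|\lambda|+|\mu|-2|\nu|}.
\]
\end{lemma}

\begin{proof}
Put $a=\mu+\rho$ and $b=\lambda+\rho$. We have
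\[
\sum_{d\ge0}\ch S^d\,t^d=\prod_{i=1}^m\frac1{(1-tx_i)(1-tx_i^{-1})}
=(1-t^2)^{-m}\prod_{i=1}^m\Bigl(\sum_{r\in\Z}t^{|r|}x_i^r\Bigr).
\]
Multiply row $i$ of the determinant in \eqref{eq:weyl} by the $i$th factor of
the last product. Row $i$ involves no other $x_j$, so the coefficient of $x^a$
can be taken row by row. Hence the left side of the lemma equals
$\kappa_\lambda(1-t^2)^{-m}$ times
\begin{equation}\label{eq:det}
\det\bigl(t^{|a_i-b_j|}+t^{a_i+b_j}\bigr)
=t^{|\lambda|+|\mu|+2|\rho|}\det\bigl(1+t^{-2\min(a_i,b_j)}\bigr).
\end{equation}

Give the integers $c\ge0$ the weights $w(0)=2$ and $w(c)=(1-t^2)t^{-2c}$ for
$c\ge1$, and let the weight of a finite set be the sum of the weights of its
elements. Then $w([0,n])=1+t^{-2n}$, so the last matrix in \eqref{eq:det} has
the entries $w([0,a_i]\cap[0,b_j])$. Subtract from each row the row below it,
and then from each column the column to its right. The entries become
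$w(I_i\cap J_j)$, where
\[
I_i=(a_{i+1},a_i]\cap\Z,\qquad J_j=(b_{j+1},b_j]\cap\Z,\qquad
a_{m+1}=b_{m+1}=-1 .
\]
Each of the two families consists of disjoint intervals in decreasing order. A
permutation $\sigma$ with $I_i\cap J_{\sigma(i)}\ne\emptyset$ for all $i$ is
therefore increasing, that is, the identity. So the determinant is
$\prod_i w(I_i\cap J_i)$.

Now $I_m\cap J_m=[0,\min(\lambda_m,\mu_m)]$. For $i<m$, the set $I_i\cap J_i$
consists of the positive integers $\nu_i+\rho_i$ with
$\max(\lambda_{i+1},\mu_{i+1})\le\nu_i\le\min(\lambda_i,\mu_i)$. Thus
\[
\prod_{i=1}^m w(I_i\cap J_i)
=\bigl(1+t^{-2\min(\lambda_m,\mu_m)}\bigr)(1-t^2)^{m-1}
\sum_{\nu\prec\lambda,\ \nu\prec\mu}t^{-2|\nu|-2|\rho|},
\]
and substitution in \eqref{eq:det} proves the lemma.
\end{proof}

The sum over spherical $\mu$ is easy, because $\nu$ determines $\mu$. This
observation is familiar from the proofs of Littlewood's identities for Schur
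functions; see for instance \cite[\S5]{BR}.

\begin{proposition}\label{prop:key}
For $\lambda\in\Pi_m$,
\[
P_\lambda(t)=\sum t^{|\lambda|-2(\nu_2+\nu_4+\cdots)},
\]
where the sum runs over all $(\nu_1,\dots,\nu_m)\in\Z^m$ such that
$\lambda_i\ge\nu_i\ge\lambda_{i+1}$ for $i<m$ and $\nu_m\in\{0,\lambda_m\}$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:CH}, we obtain $P_\lambda(t)/(1-t^2)$ by summing
Lemma~\ref{lem:pieri} over all spherical $\mu$. Fix
$\nu=(\nu_1,\dots,\nu_{m-1})\prec\lambda$. There is exactly one spherical
$\mu$ with $\nu\prec\mu$, namely
\[
\mu=(\nu_1,\nu_1,\nu_3,\nu_3,\dots),\qquad\text{with $\mu_m=0$ if $m$ is odd.}
\]
For this $\mu$, the number $|\mu|-2|\nu|$ is $-2$ times the sum of the $\nu_i$
with $i<m$ even.

It remains to identify the factor
$\kappa_\lambda(1+t^{-2\min(\lambda_m,\mu_m)})$. If $\lambda_m=0$, it is $1$.
If $\lambda_m>0$, it is $2$ for odd $m$, and it is $1+t^{-2\lambda_m}$ for even
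$m$, since then $\mu_m=\nu_{m-1}\ge\lambda_m$. In each case it is the factor
contributed to the stated sum by the choice of $\nu_m\in\{0,\lambda_m\}$.
\end{proof}

\section{The invariants in the space of tensor valuations}

The complexification $\Val_{k,\C}$ of $\Val_k$ is a Banach space on which
$\SO(2m)$ acts continuously. As before, $\ell=\min\{k,2m-k\}$.

\begin{theorem}[{Alesker, Bernig, Schuster \cite[Theorem 1]{ABS}}]\label{thm:ABS}
The module $\Val_{k,\C}$ is the closure of a direct sum of irreducible
$\SO(2m)$-modules, in which $\Gamma_\lambda$ occurs once if
\[
\lambda_j=0\ \text{ for } j>\ell,\qquad |\lambda_j|\ne1\ \text{ for all } j,
\qquad |\lambda_2|\le2,
\]
and does not occur otherwise.
\end{theorem}

In our notation, the direct sum is $\bigoplus_{\lambda\in\Lambda_\ell}[\lambda]$,
where $\Lambda_0=\{(0)\}$ and
\[
\Lambda_\ell=\{(g): g\ge0,\ g\ne1\}\cup\{(g,2^h): g\ge2,\ 1\le h\le\ell-1\}
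\qquad(\ell\ge1).
\]
Here $2^h$ stands for $h$ entries equal to $2$, and final zeros are omitted.

\begin{proposition}\label{prop:shapes}
For $g\ge0$ we have $P_{(g)}(t)=(g+1)t^g$. For $g\ge2$ and $1\le h\le m-1$,
\[
P_{(g,2^h)}(t)=(g-1)\,t^g\cdot
\begin{cases}
3-\delta_{h,m-1}&\text{if $h$ is even,}\\
3-\delta_{h,m-1}+(t-t^{-1})^2&\text{if $h$ is odd.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:key}. For $\lambda=(g)$, the entry $\nu_1$ takes
$g+1$ values and all other entries vanish. For $\lambda=(g,2^h)$, the entry
$\nu_1$ takes $g-1$ values, $\nu_i=2$ for $2\le i\le h$, and $\nu_i=0$ for
$i>h+1$. The remaining entry $\nu_{h+1}$ is $0$, $1$ or $2$, except that the
value $1$ is excluded when $h=m-1$. The exponent of $t$ is $g$ if $h$ is even,
and $g+2-2\nu_{h+1}$ if $h$ is odd. Finally,
$t^2+1+t^{-2}=3+(t-t^{-1})^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
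Averaging over $\U(m)$ is a continuous projection. So by
Theorem~\ref{thm:ABS}, the space
$\bigoplus_{\lambda\in\Lambda_\ell}([\lambda]\otimes S^d)^{\U(m)}$ is dense in
$(\Val_{k,\C}\otimes S^d)^{\U(m)}$. By Proposition~\ref{prop:shapes}, only
partitions with $\lambda_1\le d+2$ contribute to it. It is therefore finite
dimensional, and the two spaces coincide. As complexification preserves the
dimension of the space of invariants, we get
\[
\sum_{d\ge0}N_{k,d}\,t^d=\frac1{1-t^2}\sum_{\lambda\in\Lambda_\ell}P_\lambda(t).
\]
For $\ell=0$ the right side is $1/(1-t^2)$, as claimed.

Let $\ell\ge1$, and put $Q=\sum_{g\ge2}(g-1)t^g=t^2/(1-t)^2$. The partitions
$(g)$ contribute
\[
1+\sum_{g\ge2}(g+1)t^g=1+\frac{2t^2}{1-t}+Q
\]
to $\sum_\lambda P_\lambda$. Among $h=1,\dots,\ell-1$ there are
$\lfloor\ell/2\rfloor$ odd numbers, and $h=m-1$ occurs exactly when $\ell=m$.
Hence the partitions $(g,2^h)$ contribute
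\[
\Bigl(3\ell-3-\delta_{\ell,m}
+\Bigl\lfloor\frac\ell2\Bigr\rfloor(t-t^{-1})^2\Bigr)Q .
\]
Since $(t-t^{-1})^2Q=(1+t)^2$, we conclude that
\begin{multline*}
\sum_{d\ge0}N_{k,d}\,t^d
=(3\ell-2-\delta_{\ell,m})\frac{Q}{1-t^2}
+\Bigl\lfloor\frac\ell2\Bigr\rfloor\frac{1+t}{1-t}\\
+\Bigl(\frac1{1-t^2}+\frac{2t^2}{(1-t)(1-t^2)}\Bigr).
\end{multline*}
The constant term is $1+\lfloor\ell/2\rfloor$. For $d\ge1$, the coefficient of
$t^d$ in $Q/(1-t^2)$ is the sum of the positive numbers among
$d-1,d-3,\dots$, which is $\lfloor d^2/4\rfloor$. In $(1+t)/(1-t)$ it is $2$.
In the last bracket it is $d+1$ for even $d$ and $d-1$ for odd $d$. This is
\eqref{eq:main}.
\end{proof}

\begin{remark}\mbox{}
\begin{itemize}
\item[(i)] The values $N_{k,0}=1+\lfloor\ell/2\rfloor$ of Alesker \cite{Ale01}
and $N_{k,1}=2\lfloor\ell/2\rfloor$ of Wannerer \cite{Wan} were not used in the
proof. They are the first two coefficients of the series.
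\item[(ii)] The exceptional term $\delta_{\ell,m}$, which is obtained in
\cite{BDS} from the modification rule, comes here from the exclusion of the
single value $\nu_m=1$ in Proposition~\ref{prop:shapes}.
\end{itemize}
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ale01} S. Alesker, \emph{Description of translation invariant
valuations on convex sets with solution of P. McMullen's conjecture},
Geom. Funct. Anal. \textbf{11} (2001), 244--272.

\bibitem{Ale03} S. Alesker, \emph{Hard Lefschetz theorem for valuations,
complex integral geometry, and unitarily invariant valuations},
J. Differential Geom. \textbf{63} (2003), 63--95.

\bibitem{ABS} S. Alesker, A. Bernig, F. E. Schuster, \emph{Harmonic analysis of
translation invariant valuations}, Geom. Funct. Anal. \textbf{21} (2011),
751--773.

\bibitem{BR} J. Baik, E. M. Rains, \emph{Algebraic aspects of increasing
subsequences}, Duke Math. J. \textbf{109} (2001), 1--65.

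\bibitem{BDS} K. J. B\"or\"oczky, M. Domokos, G. Solanes, \emph{Dimension of
the space of unitary equivariant translation invariant tensor valuations},
J. Funct. Anal. \textbf{280} (2021), 108862; arXiv:2003.04649.

\bibitem{Def} M. Defosseux, \emph{An interacting particle model and a
Pieri-type formula for the orthogonal group}, J. Theoret. Probab. \textbf{26}
(2013); arXiv:1012.0117.

\bibitem{FH} W. Fulton, J. Harris, \emph{Representation Theory: A First
Course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem{GK} F. R. Gantmacher, M. G. Krein, \emph{Oscillation Matrices and
Kernels and Small Vibrations of Mechanical Systems}, revised ed., AMS Chelsea,
2002.

\bibitem{GW} R. Goodman, N. R. Wallach, \emph{Symmetry, Representations, and
Invariants}, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem{Had} H. Hadwiger, \emph{Vorlesungen \"uber Inhalt, Oberfl\"ache und
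Isoperimetrie}, Springer, 1957.

\bibitem{Hel} S. Helgason, \emph{Groups and Geometric Analysis}, Academic
Press, 1984.

\bibitem{Oka} S. Okada, \emph{Pieri rules for classical groups and
equinumeration between generalized oscillating tableaux and semistandard
tableaux}, Electron. J. Combin. \textbf{23} (2016); arXiv:1606.02375.

\bibitem{Sch} F. E. Schuster, \emph{A Hadwiger-type theorem for general tensor
valuations}, in: Tensor Valuations and Their Applications in Stochastic
Geometry and Imaging, Lecture Notes in Mathematics 2177, Springer, 2017,
157--183.

\bibitem{Wan} T. Wannerer, \emph{The module of unitarily invariant area
measures}, J. Differential Geom. \textbf{96} (2014), 141--182.

\end{thebibliography}

\end{document}
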